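\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Almost every metric is geodesically rigid:\\ a proof by one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matveev's theorem that almost every metric, in the $C^2$ sense, is determined up to a constant factor by its unparameterized geodesics. The proof covers all signatures and all dimensions $n\ge 4$. We show that a metric is geodesically rigid if a certain $(n-1)\times(n-1)$ matrix of curvature components is invertible at one point, and we write down a perturbation of the metric that adds a multiple of the identity to this matrix.
\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold of dimension $n$. Metrics on $M$ may have any signature; they are assumed smooth, although class $C^2$ is enough for our proof. Two metrics are \emph{geodesically equivalent} if their geodesics agree up to reparameterization. A metric $g$ is \emph{geodesically rigid} if the only metrics geodesically equivalent to it are its constant multiples.

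Non-rigid metrics have a long history. In suitable charts, all metrics of constant curvature have straight lines as geodesics, and Levi-Civita \cite{LC} found families of non-rigid metrics depending on arbitrary functions. The subject also matters in general relativity, where one would like to infer the metric from the paths of freely falling bodies without using clocks \cite{EPS}. This cannot always be done: the Friedmann--Lema\^itre--Robertson--Walker metrics are not rigid, see \cite[\S1]{Mat}. Two questions arise.

\begin{Prob}\label{P1}
How can one see from the curvature that a metric is geodesically rigid?
\end{Prob}

Take coordinates $x^0,x^1,\dots,x^m$ near a point $p$, where $m=n-1$, and write
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(\partial_i,\partial_j)\partial_k=R^a{}_{k\,i\,j}\,\partial_a .$$
The indices $1,\dots,m$ are read cyclically, so that $1$ follows $m$ and $m$ precedes $1$. Define the $m\times m$ matrix $C(g)$ by
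\begin{equation}\label{C}
C(g)_{ik}=R^0{}_{k,\,i,\,i+1}(p),\qquad i,k=1,\dots,m .
\end{equation}

\begin{Th}\label{T1}
Let $n\ge4$. If $\det C(g)\ne0$ for some point and some coordinates, then $g$ is geodesically rigid on $M$.
\end{Th}

\begin{Prob}\label{P2}
Is almost every metric geodesically rigid?
\end{Prob}

Matveev \cite[\S3.1]{Mat} showed that the answer is yes. This is the theorem that we reprove, in the following form.

\begin{Th}\label{T2}
Let $n\ge4$, let $g$ be a metric on $M$, and let $p\in M$. There is a compactly supported symmetric tensor field $h$ such that, for all sufficiently small $t\ne0$, the tensor $g_t=g+th$ is a metric with the signature of $g$, and every metric whose $2$-jet at $p$ is sufficiently close to that of $g_t$ is geodesically rigid.

In particular, let $M$ be a domain in $\mathbb R^n$, and measure distances between metrics in the uniform $C^2$ norm. Then for every $g$ and every $\varepsilon>0$ there are a metric $\hat g$ within $\varepsilon$ of $g$ and a number $\varepsilon'>0$ such that $\hat g$ and all metrics within $\varepsilon'$ of $\hat g$ are geodesically rigid.
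\end{Th}

The second paragraph is the statement of \cite{Mat}, where it is proved for $n=4$ and asserted for $n>4$.

Let us compare the existing approaches. The proof in \cite{Mat} uses the projective Weyl tensor to form $60$ linear equations for the $10$ components of the inverse metric. It calculates that this system has rank $9$ for a specially chosen curvature tensor, realizes that tensor by a metric, and interpolates between this metric and the given one. Kruglikov and Matveev \cite{KM} later proved a stronger result: in every dimension $n\ge 2$, a generic metric has no nontrivial Killing tensors. Their argument perturbs a finite network of geodesics and analyses the associated linear system. Bolsinov \cite[\S\S3, 4]{Bol} points out that rigidity is typical because the curvature of a non-rigid metric is a so-called sectional operator.

Our proof rests on one observation: \emph{for almost every metric, the curvature singles out the normal line of a generic tangent hyperplane, in a way that depends only on the unparameterized geodesics.} Treating one hyperplane at a time replaces the large linear system by the matrix \eqref{C}. No model metric and no rank calculation are then needed, since we can add $t$ times the identity to this matrix directly. The argument is the same in all dimensions $n\ge4$, and it uses only the basic properties of geodesics and curvature.

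Several ingredients are known, and we include their proofs for completeness. The formulas of \S\ref{classical} go back to Levi-Civita \cite{LC} and Weyl \cite{Weyl}. The invariance of the map \eqref{B} is the rank-one case of an identity of Mantica and Molinari \cite[\S6.4]{MM}. Relation \eqref{kernel} is a contraction of the system used in \cite{Mat}, which comes from \cite{EM}. Lemma \ref{L} combines Weyl's theorem on conformal and geodesically equivalent metrics \cite{Weyl} with a known continuation property; deducing such facts from Painlev\'e's quadratic integral is standard, see \cite{MT,Mat2}. The overall plan (first the conformal class, then the factor, then a polynomial in $t$) is that of \cite{Mat}. To our knowledge, the new points are the criterion of Theorem \ref{T1} and the perturbation of Section \ref{generic}.

\section{Problem \ref{P1}: a curvature test for rigidity}

In this section $\bar g$ is any metric geodesically equivalent to $g$. Its connection and curvature are denoted by $\bar\nabla$ and $\bar R$.

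\subsection{How the connection and the curvature change.}\label{classical}

The difference $D=\bar\nabla-\nabla$ is a symmetric tensor. Along a $g$-geodesic we have $\bar\nabla_{\dot\gamma}\dot\gamma=D(\dot\gamma,\dot\gamma)$, so $D(v,v)$ is proportional to $v$ for every $v$. That is, $D^a(v,v)\,v^e=D^e(v,v)\,v^a$. Applying $\partial/\partial v^e$ and summing over $e$ gives $(n+1)D(v,v)=2D^e_{ec}v^c\,v$. Since $\Gamma^e_{ec}=\frac12\partial_c\log|\det g|$, polarization yields
\begin{equation}\label{D}
D(X,Y)=\phi(X)Y+\phi(Y)X,\qquad \phi=d\psi,\qquad \psi=\frac1{2(n+1)}\log\left|\frac{\det\bar g}{\det g}\right| .
\end{equation}

The difference $\bar R(X,Y)Z-R(X,Y)Z$ is obtained by skew-symmetrizing in $X,Y$ the expression $(\nabla_XD)(Y,Z)+D(X,D(Y,Z))$. By \eqref{D}, this expression equals
$$\big((\nabla_X\phi)(Y)+\phi(X)\phi(Y)\big)Z$$
plus a linear combination of $X$ and $Y$. The coefficient of $Z$ is symmetric in $X,Y$, because $\phi$ is exact. Hence
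\begin{equation}\label{span}
\bar R(X,Y)Z-R(X,Y)Z\in\operatorname{span}(X,Y).
\end{equation}

\subsection{If $\det C(g)\neq0$, the metrics are conformal near $p$.}\label{conformal}

For a nonzero covector $\xi\in T_x^*M$, consider the linear map
\begin{equation}\label{B}
B_\xi:T_xM\to\Lambda^2(\ker\xi)^*,\qquad B_\xi(Z)(X,Y)=\xi\big(R(X,Y)Z\big)\quad\text{for }X,Y\in\ker\xi .
\end{equation}
By \eqref{span}, replacing $R$ by $\bar R$ does not change $B_\xi$. For $Z=\bar g^{-1}\xi$ we therefore get $B_\xi(Z)(X,Y)=\bar g(\bar R(X,Y)Z,Z)=0$, by the skew-symmetry of the curvature. The same applies to $g$, so
\begin{equation}\label{kernel}
g^{-1}\xi\in\ker B_\xi\qquad\text{and}\qquad\bar g^{-1}\xi\in\ker B_\xi .
\end{equation}

For $\xi=dx^0$ at $p$ we have $C(g)_{ik}=B_\xi(\partial_k)(\partial_i,\partial_{i+1})$. Thus, if $\det C(g)\ne0$, this $B_\xi$ has rank at least $n-1$. By continuity, the same holds for all $\xi$ in a neighborhood of this covector in $T^*M$. For such $\xi$, the kernel of $B_\xi$ is at most one-dimensional, so the two vectors in \eqref{kernel} are proportional.

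Consequently, at every point $x$ near $p$, the operator $g\,\bar g^{-1}$ on $T^*_xM$ has a nonempty open set of eigenvectors. Finitely many proper subspaces cannot cover such a set, so the operator is scalar. In other words, $\bar g$ is conformal to $g$ near $p$.

\subsection{Conformality on an open set forces a constant ratio on $M$.}

The next lemma completes the proof of Theorem \ref{T1}.

\begin{Lem}\label{L}
Let $n\ge2$. If geodesically equivalent metrics $g,\bar g$ are conformal on a nonempty open subset of $M$, then $\bar g$ is a constant multiple of $g$ on all of $M$.
\end{Lem}

\begin{proof}
From $\bar\nabla\bar g=0$ and \eqref{D} we get $(\nabla_v\bar g)(v,v)=2\bar g(D(v,v),v)=4\phi(v)\bar g(v,v)$. So the tensor $K=e^{-4\psi}\bar g$ satisfies $(\nabla_vK)(v,v)=0$ for all $v$. On some ball we have $K=fg$, and there this equation reads $df(v)\,g(v,v)=0$. Non-null vectors are dense, so $f$ is a constant $c\ne0$.

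The tensor $F=K-cg$ vanishes on the ball, and $F(\dot\gamma,\dot\gamma)$ is constant along every $g$-geodesic. Let $V$ be the interior of the zero set of $F$, and let $y$ lie in the closure of $V$. The geodesics from $y$ cover a neighborhood of $y$, so one of them reaches $V$. Then so does every geodesic whose initial vector $w\in TM$ is close to the initial vector of this one, and $F(w,w)=0$ for all such $w$. A quadratic form vanishing on a nonempty open set is zero, so $F=0$ near $y$, that is, $y\in V$. As $M$ is connected, $V=M$.

Thus $\bar g=ce^{4\psi}g$ everywhere. The definition of $\psi$ now gives $2(n+1)\psi=n\log|c|+4n\psi$. Since $n\ne1$, the function $\psi$ is constant.
\end{proof}

\begin{Rem}
Let $g$ be a $4$-dimensional Lorentz metric, with $\partial_0,\dots,\partial_3$ orthonormal at $p$ and $\partial_0$ timelike. Up to sign and the arrangement of its entries, $C(g)$ is the magnetic part of the Riemann tensor for the observer $\partial_0$. So a space-time is geodesically rigid if this magnetic part is nondegenerate for a single observer at a single event.
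\end{Rem}

\section{Problem \ref{P2}: almost every metric passes the test}\label{generic}

We now prove Theorem \ref{T2}. Choose coordinates centered at $p$ in which $g(p)$ is diagonal, with $g^{00}(p)=s=\pm1$. Let $\chi$ be a smooth function with compact support in the chart and equal to $1$ near $p$. Put
$$h_{0,\,i+1}=h_{i+1,\,0}=\chi\cdot(x^i)^2,\qquad i=1,\dots,m\ \ \text{(cyclically)},$$
and let all other components of $h$ be zero. Since $h$ has compact support, $g_t=g+th$ is a metric with the signature of $g$ for all small $t$.

At $p$, the metrics $g_t$ and $g$ have the same components and the same first derivatives. Hence only the second derivatives of $h$ contribute to the change at $p$ in
$$R^0{}_{k\,i\,j}=\partial_i\Gamma^0_{jk}-\partial_j\Gamma^0_{ik}+\Gamma^0_{ia}\Gamma^a_{jk}-\Gamma^0_{ja}\Gamma^a_{ik},\qquad
\Gamma^0_{jk}=\tfrac12g^{0a}(\partial_jg_{ak}+\partial_kg_{aj}-\partial_ag_{jk}).$$
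For $i,j,k\ge1$ we have $h_{jk}=h_{ik}=0$, so this change equals
$$\tfrac12\,st\;\partial_k(\partial_ih_{0j}-\partial_jh_{0i}).$$
Take $j=i+1$. Near $p$ we have $\partial_ih_{0,i+1}=2x^i$ and $\partial_{i+1}h_{0i}=\partial_{i+1}(x^{i-1})^2=0$. The last equality is where we use $n\ge4$: the indices $i-1$ and $i+1$ are distinct modulo $m\ge3$. Therefore
$$C(g_t)=C(g)+st\cdot\mathrm{Id}.$$

A matrix has finitely many eigenvalues, so $\det C(g_t)\ne0$ for all small $t\ne0$. The number $\det C$ depends continuously on the $2$-jet of the metric at $p$. It is therefore nonzero for every metric whose $2$-jet at $p$ is close to that of $g_t$, and all these metrics are geodesically rigid by Theorem \ref{T1}.

For the second paragraph of Theorem \ref{T2}, take $\hat g=g_t$ with $t\ne0$ so small that, in addition, $|t|\,\|h\|_{C^2}<\varepsilon$. Metrics that are $C^2$-close to $\hat g$ have $2$-jets at $p$ close to that of $\hat g$, which gives $\varepsilon'$. \qed

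\begin{Rem}
For $n=2,3$ the target of $B_\xi$ has dimension less than $n-1$, and the test does not apply. Analogues of Theorem \ref{T2} in these dimensions, with $C^8$ and $C^3$ in place of $C^2$, are mentioned in \cite{Mat} without a full proof. We do not treat them here. The result of \cite{KM} covers these dimensions, because a geodesically equivalent metric that is not a constant multiple of $g$ produces the nontrivial Killing tensor $K$ above.
\end{Rem}

\begin{Rem}
When $\det C(g)\ne0$, the proof also recovers $g$ near $p$ from its geodesics. Among the symmetric connections with these unparameterized geodesics, take the one with $\Gamma^e_{ec}=0$ in the chart. It differs from $\nabla$ by a tensor of the form \eqref{D} with exact $\phi$, so it gives the same maps $B_\xi$. By \S\ref{conformal}, their kernels determine a metric $g_0$ with $g=\pm e^{2u}g_0$ for an unknown function $u$. If $\Gamma_0$ is the Levi-Civita connection of $g_0$, then
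$$\Gamma(v,v)-\Gamma_0(v,v)\equiv-g_0(v,v)\operatorname{grad}_{g_0}u\pmod v .$$
Two independent non-null vectors $v$ determine $du$, and one integration gives $g$ up to a constant factor.
\end{Rem}

\end{document}
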